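\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newenvironment{stm}[1]{{\bf #1.}\ \itshape}{\par}

\begin{document}
\setcounter{section}{-1}

\title{Affine Weyl Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Weyl groupoid is affine if its Tits cone is a half-space. We show that an
irreducible affine Weyl groupoid of rank at least three has an integral null
root $\delta$, and that its real roots form finitely many classes modulo
$\delta$, with bounds depending only on the rank. In rank at least nine we give
a complete classification. Apart from $A_r^{(1)}$ and $E_8^{(1)}$ there is one
series, depending on arbitrary subsets of $\frac12\ZZ$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is crystallographic arrangements (CAs), see
Definition~\ref{defCA}. The real roots of a Kac--Moody algebra form a CA, but
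in general a CA need not be invariant under any reflection. By a theorem of
M.~Cuntz, B.~M\"uhlherr and C.~Weigel~\cite{CMW}, CAs are the same thing as
the sets of real roots of the Weyl groupoids of~\cite{HY}. These groupoids
replace Weyl groups for Nichols algebras and contragredient Lie superalgebras.

A CA $R$ is finite if its Tits cone is the whole space, and is called
{\em affine} if this cone is a half-space $\{\delta>0\}$. The finite CAs were
classified by M.~Cuntz and I.~Heckenberger~\cite{CH2}, \cite{C1}. We consider
the classification problem for the affine ones. The definition does not say
that $\delta$ is rational, that the alcoves are bounded, or that the walls have
finitely many directions, and there is no group or bilinear form from which to
deduce this.

We prove all three properties for irreducible affine CAs of rank at least
three. More precisely, in any basis of simple roots the coordinates of $\delta$
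are bounded positive integers, and each root lies at a bounded distance from
$\ZZ\delta$; the bounds depend only on the rank. Thus the image $cl(R)$ of $R$
modulo $\delta$ is finite, and $R$ is given by finitely many sets of integers
subject to finitely many local rules. In rank $r+1\geq 9$ we solve the
classification problem: $R$ is $A_r^{(1)}$, or $E_8^{(1)}$, or is obtained from
$D_r^{(1)}$ by adding walls $x_i=c$ with $c\in\frac12\ZZ$, and any set of such
walls can be added. In particular, each of these ranks contains a continuum of
inequivalent affine CAs. In ranks $3,\ldots,8$ we do not obtain an explicit
list.

The plan of the proof is taken from the work of M.~Gorelik and
A.~Shaviv~\cite{GS} on generalized reflection root systems. They bound the
integers attached to two roots by means of a third root, which is supplied by
irreducibility; they deduce that the minimal quotient $cl(R)$ is finite; and
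they recover $R$ from the fibres $F(\alpha)$ over $cl(R)$. Their third root is
isotropic. In our setting its role is played by a neighbouring simple root.

Let us compare this with what is known for finite CAs. The Cartan integers in
rank three were bounded in~\cite{CH1}, and M.~Cuntz~\cite{C3} bounded the
number of roots in each rank greater than two without using a computer. We
borrow from these papers Lemma~\ref{string}, the idea of comparing modulo $2$
the roots in which a given simple root has coefficient one, and the pigeonhole
argument of Corollary~\ref{directions}. The main new step is
Lemma~\ref{chain}, which allows parallel walls and infinite subsystems of rank
two. On the affine side, the root systems with reflections were classified by
I.~Macdonald~\cite{M}. The Nichols algebras of diagonal type and rank two with
an affine Weyl groupoid were classified in~\cite{C2}, the affine simplicial
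arrangements of rank three whose roots lie on a cubic curve in~\cite{CG}, and
the restrictions of affine Weyl arrangements were studied in~\cite{IW}. We know
of no earlier finiteness or classification theorem for general affine CAs of
any rank greater than two.

Section~\ref{sdef} contains the definitions, standard facts and examples.

In Section~\ref{sfin} we show that $cl(R)$ is finite. No classification is used
there.

In Section~\ref{sfib} we describe $R$ in terms of its fibres.

In Section~\ref{sclass} we classify the irreducible affine CAs of rank at least
nine.

In Section~\ref{sKM} we locate the affine root systems in our list.

\section{Definitions and first examples}\label{sdef}

\subsection{Notation}
We denote by $V$ a real vector space of dimension $r+1$ and by $T\subset V$ a
non-empty open convex cone. Let $R\subset V^*\setminus\{0\}$ be such that
$R\cap\RR\alpha=\{\pm\alpha\}$ for $\alpha\in R$. The elements of $R$ are
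called {\em roots} and their kernels are called {\em walls}. The connected
components of the complement of the walls in $T$ are called {\em chambers}.

\subsection{}\label{defCA}
{\bf Definition.} The set $R$ is a {\em crystallographic arrangement (CA)} of
rank $r+1$ with Tits cone $T$ if

(CA1) each wall meets $T$, and the set of walls is locally finite in $T$;

(CA2) each chamber $K$ equals $\{v\in V|\ \alpha(v)>0\text{ for }\alpha\in B^K\}$
for a basis $B^K\subset R$ of $V^*$ such that $R\subset\ZZ B^K$.

A CA is {\em finite} if $T=V$, and {\em affine} if $T=\{\delta>0\}$ for some
non-zero $\delta\in V^*$. It is {\em irreducible} if it is not contained in the
union of two complementary proper subspaces. Two CAs are {\em equivalent} if a
linear isomorphism maps one set of roots onto the other.

\subsubsection{Remarks}
The elements of $B^K=\{\alpha_i\}_{i\in I}$ are the {\em simple roots} of $K$.
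They form a basis of the lattice $\Lambda:=\ZZ R$. The coordinates of a root in
this basis are all non-negative or all non-positive. Each root is simple for
some chamber, so it is primitive in $\Lambda$.

Let $R$ be affine. We view the roots as affine functions on the
$r$-dimensional space $A:=\{\delta=1\}$, and call the sets $K\cap A$
{\em alcoves}. The map $cl:V^*\to V^*/\RR\delta$ takes a function to its linear
part. By (CA1), $cl(\alpha)\neq0$ for $\alpha\in R$. Two roots are
{\em parallel} if their linear parts are proportional. For linearly independent
roots this means that their span contains $\delta$.

For each chamber one has $\delta=\sum a_i\alpha_i$ with $a_i\geq0$. We call the
$a_i$ the {\em marks}. An alcove is bounded if and only if all its marks are
positive.

\subsection{Crossing a wall}\label{cross}
Let $K^i$ be the chamber adjacent to $K$ along the wall of $\alpha_i$. The two
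chambers have a common facet and their simple roots generate the same lattice.
Hence the simple roots of $K^i$ are
\begin{equation}\label{eqcross}
-\alpha_i\quad\text{and}\quad\alpha_j+c_{ij}\alpha_i\ \ (j\neq i),\qquad
\text{where } c_{ij}\in\ZZ_{\geq0}.
\end{equation}
We label them by $i$ and $j$ respectively. The numbers $-c_{ij}$ are the
off-diagonal entries of the Cartan matrix of $K$.

If $c_{ij}=0$, then no root has the form $a\alpha_i+b\alpha_j$ with $a,b>0$,
since its coordinates for $K^i$ would have opposite signs. Thus $c_{ij}=0$ if
and only if $\pm\alpha_i,\pm\alpha_j$ are the only roots in their span. The
{\em diagram} of $K$ is the graph on $I$ in which $i,j$ are joined if
$c_{ij}\neq0$.

Recall that any two chambers of a locally finite arrangement in an open convex
set are connected by a gallery, whose minimal length is the number of
separating walls. In particular, an affine CA is infinite: otherwise successive
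crossings would lead from $K$ to $-K$.

\subsection{Subsystems}
For a chamber $K$ and $J\subset I$, let $U_J$ be the span of
$\{\alpha_j\}_{j\in J}$ and let $R_J:=R\cap U_J$. The {\em $J$-residue} of $K$
consists of the chambers obtained from $K$ by crossing walls with labels in
$J$. These crossings preserve $U_J$, the classes $\alpha_l+U_J$ for
$l\notin J$, and the signs of the roots outside $R_J$. The following facts are
standard.

\subsubsection{}\label{res}
\begin{stm}{Lemma}
Let $R$ be an affine CA.

(i) $R_J\subset U_J$ is a CA, which is finite if $\delta\notin U_J$ and affine
otherwise. Its chambers correspond bijectively to the chambers of the
$J$-residue, and have the same simple roots with labels in $J$.

(ii) If $l\notin J$ is joined to no vertex of $J$, then this remains true
throughout the $J$-residue. The CA $R_J$ is irreducible if and only if $J$ is
connected.

(iii) If $U\subset V^*$ is spanned by roots and $\delta\notin U$, then $U=U_J$
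for some chamber and some $J$.
\end{stm}
\begin{proof}
(i) If $\delta\notin U_J$, the walls of $R_J$ have a common point in $T$, so
$R_J$ is finite. For each chamber of the residue, the simple roots with labels
in $J$ define a chamber of $R_J$; it lies in $\{\delta>0\}$ if $\delta\in U_J$.
This set of chambers is closed under crossing walls, so it contains all of
them. A chamber of the residue is determined by the signs of the roots in
$R_J$.

(ii) Take $i\in J$. By (i) for $\{i,l\}$ we have $(K^l)^i=(K^i)^l$. The first
expression shows that this chamber has $|J|$ simple roots in $U_J$. By the
second expression and~(\ref{eqcross}), the numbers $c_{lj}$, $j\in J$, vanish
for $K^i$. This proves the first claim.

Consequently, if $J=J_1\coprod J_2$ with no edges between the parts, then
$U_{J_1},U_{J_2}$ are constant on the $J$-residue, and
$R_J=R_{J_1}\coprod R_{J_2}$ by (i). Conversely, a decomposition of $R_J$
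splits $J$ into two parts with no edges between them.

(iii) Take $p\in T\cap U^\perp$ such that no root outside $U$ vanishes at $p$,
and take a chamber whose closure contains $p$. The roots vanishing at $p$ form
$R_J$, where $J=\{j|\ \alpha_j(p)=0\}$.
\end{proof}

\subsection{Examples}

\subsubsection{Finite CAs}\label{finiteCA}
The reduced root systems of Weyl groups are finite CAs. So are the sets
$$D_m^k:=\{\pm x_i\pm x_j\}_{1\leq i<j\leq m}\cup\{\pm2x_i\}_{1\leq i\leq k},
\qquad 0\leq k\leq m,$$
which lie between $D_m=D_m^0$ and $C_m=D_m^m$. In Section~\ref{sclass} we use
the following part of the classification in~\cite{CH2}, \cite{C1} (the list is
also reproduced in~\cite{CM}):

{\em an irreducible finite CA of rank $m\geq8$ is equivalent to $A_m$, $B_m$,
$D_m^k$ or $E_8$.}

\subsubsection{Affine root systems}
The real roots of an affine Kac--Moody algebra form an affine CA. If $X$ is an
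irreducible simply laced root system, we write $X^{(1)}:=X+\ZZ\delta$.

\subsubsection{Medians}\label{medians}
Realize $A_2^{(1)}$ as $\{\pm y_i+t|\ t\in\ZZ\}$ on the plane $y_1+y_2+y_3=0$.
Put $z_1=y_2-y_3$, $z_2=y_3-y_1$, $z_3=y_1-y_2$. Choose
$S_1,S_2,S_3\subset\ZZ$ and add the roots $\pm(z_i-t)$ for $t\in S_i$.

The new walls cut the triangles along medians. One median replaces the simple
roots $\beta_1,\beta_2,\beta_3$ of a triangle by bases of the form
$\beta_1-\beta_2,\beta_2,\beta_3$. Three medians give bases of the form
$\beta_1-\beta_2,\beta_2-\beta_3,\beta_3$. Two medians leave a quadrilateral.
The centres of the triangles are the points where the $z_i$ are integers which
are distinct modulo $3$. Hence we obtain a CA if and only if, for all such
integers with sum zero, any two of the conditions $z_i\in S_i$ imply the third.

\section{Finiteness of $cl(R)$}\label{sfin}

In this section $R$ is an irreducible affine CA of rank $r+1\geq3$, unless
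stated otherwise.

\subsection{}\label{main}
\begin{stm}{Theorem}
There is a constant $C$, depending only on $r$, with the following properties.

(i) One can rescale $\delta$ to be a primitive vector of $\Lambda$. Then the
marks of each chamber belong to $\{1,\ldots,C\}$.

(ii) For each chamber, each root has the form $t\delta+\sum b_i\alpha_i$ with
$t,b_i\in\ZZ$ and $|b_i|\leq C$. In particular, $cl(R)$ is finite.

(iii) The alcoves are bounded and form finitely many classes up to translation.
\end{stm}

\subsubsection{}\label{growth}
\begin{stm}{Corollary}
For $d\geq1$, the number of chambers at gallery distance at most $d$ from a
given chamber lies between two positive constant multiples of $d^r$.
\end{stm}
\begin{proof}
Fix a Euclidean metric on $A$. By (ii), a generic segment of length $s$ meets
$O(s+1)$ walls. By (iii), a gallery of length $d$ has diameter $O(d)$, and the
alcoves have finitely many volumes.
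\end{proof}

\subsubsection{}
{\em Remark.} The theorem fails in rank two. Take $A=\RR$, with walls at the
integers and at the points $q+1/j$ for all integers $2\leq j\leq q$. Let the
roots be the primitive vectors of $\ZZ x+\ZZ$ vanishing at these points.
Consecutive points are Farey neighbours, so this is an affine CA, and $cl(R)$
is infinite. Its direct sum with $A_1$ shows that irreducibility is also needed.

\subsection{Proof of Theorem~\ref{main}}
We start with two lemmas. The first one is due to Cuntz and Heckenberger in the
finite case~\cite{CH1}.

\subsubsection{}\label{string}
\begin{stm}{Lemma}
Let $\beta,\beta'$ be non-parallel roots in which a simple root $\alpha_k$ of
$K$ has coefficient $1$. Suppose that $\beta'-\beta=m\gamma$, where
$\gamma\in\Lambda$ is primitive and $m\geq2$. Then $\gamma\in R$, and
$\beta+u\gamma\in R$ for $u=0,\ldots,m$.
\end{stm}
\begin{proof}
Let $U$ be the span of $\beta,\beta'$. Then $\Lambda\cap U=\ZZ\beta+\ZZ\gamma$.
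By Lemma~\ref{res}, $R\cap U$ is a finite CA which generates this lattice. Let
$\gamma_s=q_s\beta+p_s\gamma$, $s=1,2$, be the simple roots of its chamber
containing $K$. The number $q_s$ is the coefficient of $\alpha_k$ in
$\gamma_s$, so $q_s\geq0$. Also $|p_1q_2-p_2q_1|=1$.

The roots $\beta,\beta'$ lie in the cone spanned by $\gamma_1,\gamma_2$. If
$q_1q_2\neq0$, then $0$ and $m$ belong to the segment with ends $p_1/q_1$ and
$p_2/q_2$, whose length is at most $1$. This is impossible. Hence $q_s=0$ for
some $s$, and $\gamma=\pm\gamma_s\in R$.

Suppose that $\beta+u\gamma\notin R$ with $0<u<m$. Then this vector lies
strictly between two consecutive roots $q\beta+p\gamma$ and
$q'\beta+p'\gamma$ of the cone spanned by $\beta,\beta'$. Thus $q,q'>0$ and
$p/q<u<p'/q'$. After a change of one sign, two consecutive roots are the simple
roots of a chamber of $R\cap U$. Therefore $p'/q'-p/q=1/(qq')$. But this
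difference is at least $1/q+1/q'$, a contradiction.
\end{proof}

\subsubsection{}\label{chain}
\begin{stm}{Lemma}
For each chamber and all $i\neq j$, the subsystem $R_{\{i,j\}}$ has fewer than
$M:=2^{46}$ positive roots.
\end{stm}
\begin{proof}
We make no attempt to optimize $M$. Assume that there are at least $M$ positive
roots, possibly infinitely many. The diagram is connected and has at least
three vertices, so some $k\neq i,j$ is joined to $i$ or to $j$.

{\em Step 1: a convex arc.}
Starting from the given chamber $K_0$, cross the walls labelled $i,j,i,\ldots$
and denote the chambers obtained by $K_1,K_2,\ldots$. Let $\rho_t$ be the
simple root of $K_{t-1}$ whose wall is crossed at step $t$. Then $-\rho_t$ and
$\rho_{t+1}$ are simple for $K_t$, so no root lies strictly between $\rho_t$
and $\rho_{t+1}$. By~(\ref{eqcross}), the determinant of
$(\rho_t,\rho_{t+1})$ in the basis $(\alpha_i,\alpha_j)$ equals $1$. Hence
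$\rho_1,\ldots,\rho_M$ are the first $M$ positive roots of $R_{\{i,j\}}$ in
angular order. They are the only roots in the cone $\Omega$ which they span.

Let $\beta_t$ be the simple root of $K_t$ labelled $k$. Then
$\beta_t=\beta_{t-1}+c_t\rho_t$ with $c_t\in\ZZ_{\geq0}$. By
Lemma~\ref{res}~(ii), $k$ is joined to $i$ or $j$ in the diagram of $K_t$, that
is, $c_t+c_{t+1}>0$. So there are more than $M/2$ distinct points among
$\beta_0,\ldots,\beta_M$. They are the vertices of a strictly convex polygonal
arc in the plane $P:=\alpha_k+U_{\{i,j\}}$. In particular, no three of them are
collinear. A later vertex minus an earlier one lies in $\Omega$.

Put $m:=M/16=2^{42}$. The vertices fall into at most four classes modulo
$2\Lambda$, so we can choose $2m$ vertices in one class. Let $X$ consist of the
first $m$ of them and $Y$ of the last $m$.

{\em Step 2: a long string of roots.}
If $\beta\in R\cap P$, the roots in $P$ which are parallel to $\beta$ belong to
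$\RR\beta+\RR\delta$, so they lie on one line through $\beta$. Thus each vertex
is parallel to at most one other vertex, and $X$ contains at least $m(m-2)/2$
non-parallel pairs. By Lemma~\ref{string}, the difference in each such pair is
an even multiple of some $\rho_t$ with $t\leq M$. Hence one root $\rho=\rho_t$
occurs for at least $(m-2)/32$ pairs.

These pairs give chords of the arc with a common direction. No three of them
have the same length, since otherwise the ends of the middle chord would lie in
the convex hull of the other two chords. So one of the chords has ends $\beta$
and $\beta+2\ell\rho$, where
\begin{equation}\label{long}
\ell\geq(m-2)/64\geq 2^{-11}M.
\end{equation}
By Lemma~\ref{string}, $\beta+2u\rho\in R$ for $u=0,\ldots,\ell$.

{\em Step 3: counting slopes.}
Complete $\rho$ to a basis $\rho,\sigma$ of $\ZZ\alpha_i+\ZZ\alpha_j$. Let
$\Sigma$ be the set of ratios $p/q$, where $p\rho+q\sigma$ is one of
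$\rho_1,\ldots,\rho_M$ and $q\neq0$. Then $|\Sigma|\leq M$.

For $\eta\in Y$ write $\eta-\beta=2(p_\eta\rho+q_\eta\sigma)$. Since no three
vertices are collinear, $q_\eta\neq0$ and each value of $q_\eta$ occurs at most
twice. For $0\leq u\leq\ell$ the vector $\eta-(\beta+2u\rho)$ lies in
$2\Lambda$. It lies in $\Omega$, because this holds for $u=0$ and $u=\ell$. The
roots $\eta$ and $\beta+2u\rho$ are parallel for at most one $u$. By
Lemma~\ref{string}, $\Sigma$ contains at least $\ell$ terms of the progression
$$\Sigma_\eta:=\{(p_\eta-u)/q_\eta|\ u=0,\ldots,\ell\}.$$

Put $Q:=2^{14}$; note that $\ell\geq Q$. For $\eta,\eta'\in Y$ write
$q_\eta/q_{\eta'}=a/b$ in lowest terms, and call $\eta,\eta'$ {\em close} if
$|a|,|b|\leq Q$. The indices of two common terms of $\Sigma_\eta$ and
$\Sigma_{\eta'}$ differ by a multiple of $a$ in the first progression and by a
multiple of $b$ in the second. So, if $\eta,\eta'$ are not close,
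$$|\Sigma_\eta\cap\Sigma_{\eta'}|\leq\ell/Q+1\leq2^{-13}\ell.$$
Each element of $Y$ is close to at most $4Q^2=2^{30}$ elements, itself
included. We can therefore choose $2^{12}$ elements of $Y$, no two of which are
close. This gives
$$M\geq|\Sigma|\geq2^{12}\ell-2^{23}\cdot2^{-13}\ell>2^{11}\ell,$$
which contradicts~(\ref{long}).
\end{proof}

\subsubsection{}\label{directions}
\begin{stm}{Corollary}
(i) If $K'$ is at gallery distance at most $d$ from $K$, then the coordinates
of the simple roots of $K'$ in the basis $B^K$ are at most $M^d$ in absolute
value.

(ii) The number of classes of parallel roots is at most a constant $N$
depending only on $r$.
\end{stm}
\begin{proof}
(i) By Lemma~\ref{chain}, $R_{\{i,j\}}$ is finite, so
$\delta\notin U_{\{i,j\}}$. By Lemma~\ref{string}, $\alpha_j+u\alpha_i\in R$ for
$0\leq u\leq c_{ij}$. Thus $c_{ij}<M$, and (i) follows from~(\ref{eqcross}).

(ii) Let $\beta,\beta'$ be non-parallel roots with span $U$. By
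Lemma~\ref{res}~(iii), $U=U_{\{i,j\}}$ for some chamber. Each of $\beta,\beta'$
is simple for a chamber at distance less than $M$ from this one. By (i), the
index of $\ZZ\beta+\ZZ\beta'$ in $\Lambda\cap U$ is less than
$q:=2M^{2M}+1$. Hence $\beta-\beta'\notin q\Lambda$. So roots which are
congruent modulo $q\Lambda$ are parallel, and we can take $N=q^{r+1}$.
\end{proof}

\subsubsection{Case when all alcoves are bounded}\label{bounded}
In this paragraph a number is called bounded if it is bounded in terms of $r$.

Fix an alcove with simple roots $\alpha_i$ and a direction in $A$. The ray in
this direction from a generic point of the alcove crosses infinitely many
walls, one at a time. Among the first $N+1$ of them two are parallel. By
Corollary~\ref{directions}~(i), their roots have bounded coordinates. These two
roots span a plane $U_1$ containing $\delta$.

Since $r\geq2$, we can repeat this with a direction parallel to the two walls
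just found. We obtain a plane $U_2\neq U_1$ with the same properties. Thus
$\RR\delta=U_1\cap U_2$ is generated by an integral vector with bounded
coordinates. This proves (i).

Let $\beta=\sum b_i\alpha_i$ be a root and let $i\neq j$. Up to sign,
$\Delta:=a_ib_j-a_jb_i$ is the determinant of the vectors
$$\delta,\quad\beta,\quad\alpha_l\ \ (l\neq i,j)$$
in any basis of $\Lambda$. Suppose that $\Delta\neq0$. Then the span $U$ of
$\beta$ and these $\alpha_l$ does not contain $\delta$, so $U=U_J$ for some
chamber $K'$. Distinct walls of $R\cap U$ are not parallel, so there are at
most $N$ of them. By Corollary~\ref{directions}~(i), all roots in $U$ have
bounded coordinates in $B^{K'}$. The same is true for $\delta$ by (i).
Therefore $\Delta$ is bounded.

Now fix $i$ and put $t:=\lfloor b_i/a_i\rfloor$. Then $0\leq b_i-ta_i<a_i$ and
$$a_i(b_j-ta_j)=\Delta+a_j(b_i-ta_i).$$
So $\beta-t\delta$ has bounded coordinates, which proves (ii). An alcove is
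determined up to translation by its marks and the linear parts of its simple
roots. This gives (iii).

\subsubsection{Boundedness of the alcoves}
Choose a chamber for which the set $J:=\{i|\ a_i>0\}$ has the smallest size,
and suppose that $J\neq I$. By Lemma~\ref{res}~(i), $R_J$ is an affine CA, and
by minimality all its alcoves are bounded. It is irreducible: otherwise it
would be the union of two subsystems $R_{J_1},R_{J_2}$ whose spans do not
contain $\delta$, and so would be finite. By Lemma~\ref{chain}, $|J|\geq3$.
Thus \S~\ref{bounded} applies to $R_J$, and the diameters of its alcoves are
uniformly bounded.

Take $k\notin J$ which is joined to a vertex of $J$. For $K'$ in the
$J$-residue let $\beta(K')\in\alpha_k+U_J$ be the simple root labelled $k$. If
two distinct roots of this form are parallel, then, in a suitable order,
$\beta(K'')=\beta(K')-t\delta$ with $t>0$. This root has coordinates of both
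signs in $B^{K'}$, which is impossible. By Corollary~\ref{directions}~(ii),
there are only finitely many roots $\beta(K')$.

By Lemma~\ref{res}~(ii), for each $K'$ in the residue the vertex $k$ is joined
to some $j\in J$. By~(\ref{eqcross}), the simple root of $K'$ labelled $j$ is
proportional to $\beta((K')^j)-\beta(K')$. Hence each alcove of $R_J$ has a
facet in one of finitely many fixed hyperplanes. This is impossible, since the
closed alcoves have uniformly bounded diameters and cover an affine space. So
$J=I$, and Theorem~\ref{main} is proved.\qed

\section{The fibres $F(\alpha)$}\label{sfib}

In this section $R$ is an irreducible affine CA of rank $r+1\geq3$, and
$\delta$ is primitive in $\Lambda$. Following~\cite{GS}, for $\alpha\in\Lambda$
we set
$$F(\alpha):=\{t\in\ZZ|\ \alpha+t\delta\in R\}.$$
By Theorem~\ref{main}, $R$ is determined by finitely many of these sets. The
lattice
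$$L:=\{v\in V|\ \Lambda(v)\subset\ZZ,\ \delta(v)=0\}$$
acts cocompactly on $A$ by translations. It acts on $\Lambda$ by
$\alpha\mapsto\alpha+\alpha(v)\delta$, and so shifts the fibres.

\subsection{Local rules}\label{rules}
Identify $\Lambda$ with $\ZZ^{r+1}$ by means of a chamber. There are finitely
many possibilities for $\delta$. Fix one of them and put
$$\widehat R:=\bigl(\{-C,\ldots,C\}^{r+1}+\ZZ\delta\bigr)\setminus\ZZ\delta.$$
This set is $L$-invariant and contains $R$, and its walls are locally finite in
$A$.

\subsubsection{}
\begin{stm}{Proposition}
There are a finite set $E\subset\widehat R$ and a family $\mathcal E$ of
subsets of $E$, depending only on $\delta$, with the following property. A set
$R'=-R'\subset\widehat R$ of primitive vectors is an irreducible CA with Tits
cone $\{\delta>0\}$ and $\ZZ R'=\Lambda$ if and only if
$(vR')\cap E\in\mathcal E$ for all $v\in L$.
\end{stm}
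\begin{proof}
Consider the bases $B\subset\widehat R$ of $\Lambda$ in which the coordinates
of $\delta$ belong to $\{1,\ldots,C\}$. Each of them defines a closed simplex
in $A$. As in \S~\ref{bounded}, these simplices form finitely many classes up
to translation. Call such a simplex {\em admissible} for $R'$ if $B\subset R'$
and no wall of $R'$ meets its interior.

If $R'$ is a CA as in the statement, the admissible simplices cover $A$ by
Theorem~\ref{main}. Conversely, if they cover $A$, then $R'$ is a CA with
bounded alcoves. It is irreducible, since all $R'_J$ with $J\neq I$ are finite.

Fix a compact set $D\subset A$ with $D+L=A$. Only finitely many of our
simplices meet $D$, and only finitely many walls of $\widehat R$ meet these
simplices. Let $E$ consist of the elements of $\widehat R$ defining these
walls. Whether the admissible simplices cover $D$ depends only on $R'\cap E$.
Let $\mathcal E$ be the family of subsets for which they do.
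\end{proof}

\subsection{Periodicity}
We say that $R$ has {\em finitely many objects} if writing $R$ in all the bases
$B^K$ gives only finitely many subsets of $\ZZ^{r+1}$.

\subsubsection{}\label{periodic}
\begin{stm}{Proposition}
$R$ has finitely many objects if and only if $F(\alpha)$ is periodic for each
$\alpha\in R$.
\end{stm}
\begin{proof}
Let $G$ be the group of linear maps preserving $R$ and $\delta$. Having
finitely many objects means that $G$ has finitely many orbits on the alcoves.
The group $G$ permutes the finite spanning set $cl(R)$, so its translations
form a subgroup of finite index. If there are finitely many orbits, these
translations act cocompactly. Then for each root $\alpha$ one of them satisfies
$\alpha(v)\neq0$, and $\alpha(v)$ is a period of $F(\alpha)$. Conversely, if $q$
is a common period of the fibres, then $qL$ preserves $R$ and has finitely many
orbits on the alcoves.
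\end{proof}

\section{Case when the rank is at least nine}\label{sclass}

In this section we determine the fibres for $r\geq8$. The sets $R(B,S)$ which
appear in the answer are defined in \S~\ref{descr}.

\subsection{}\label{class}
\begin{stm}{Theorem}
Let $r\geq8$.

(i) Up to equivalence, the irreducible affine CAs of rank $r+1$ are
$A_r^{(1)}$, $E_8^{(1)}$ (for $r=8$) and the sets $R(B,S)$. Here
$B\subset\{0,\frac12\}$, and $S=(S_1,\ldots,S_r)$ is an arbitrary collection of
subsets of $\frac12\ZZ\setminus(B+\ZZ)$.

(ii) Two different CAs in this list are equivalent if and only if both have the
form $R(B,S)$ and one is obtained from the other by a substitution
$x\mapsto wx+v$, where $w$ is a signed permutation and
$v\in\ZZ^r\cup(\frac12+\ZZ)^r$.
\end{stm}

\subsection{Description of $R(B,S)$}\label{descr}
Let $A=\RR^r$, $r\geq4$, with coordinates $x_1,\ldots,x_r$. We take for
$\delta$ the constant function $1$, and no longer require it to be primitive.
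Then $D_r^{(1)}=\{\pm x_i\pm x_j+t|\ i\neq j,\ t\in\ZZ\}$, and we set
$$R(B,S):=D_r^{(1)}\cup\bigcup_{i=1}^r\Bigl(\{\pm(x_i-c)|\ c\in B+\ZZ\}
\cup\{\pm2(x_i-c)|\ c\in S_i\}\Bigr).$$

Let us check that this is a CA. The Weyl group of $D_r^{(1)}$ permutes the sets
$R(B,S)$ and is transitive on the alcoves of $D_r^{(1)}$. So it suffices to see
how $R(B,S)$ divides the alcove with the simple roots
$$1-x_1-x_2,\quad x_1-x_2,\ \ldots,\ x_{r-1}-x_r,\quad x_{r-1}+x_r.$$
On this alcove $0<x_1<1$, $|x_r|<\frac12$, and $0<x_i<\frac12$ for $1<i<r$.
Hence only the walls $x_1=\frac12$ and $x_r=0$ can cut it.

The first two simple roots have the form $y\pm u$ with $u=\frac12-x_1$, and the
last two have this form with $u=x_r$. If $u=0$ is a wall, then on the side
$\pm u>0$ this pair is replaced by $(y\mp u,\pm2u)$ or by $(y\mp u,\pm u)$,
according to whether $2u$ or $u$ is a root. The first replacement preserves the
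lattice generated by the basis, and the second adjoins $u$ to it. Thus each
piece is a simplex, defined by a basis of $\ZZ R(B,S)$. Irreducibility is
inherited from $D_r^{(1)}$.

\subsection{Proof of Theorem~\ref{class} (i)}
Let $R$ be an irreducible affine CA of rank $r+1\geq9$. We first construct a
bilinear form on $V^*$.

\subsubsection{Standard systems}\label{std}
We call $A_m$, $B_m$, $D_m^k$ with $m\geq4$, and $E_6,E_7,E_8$, the
{\em standard systems}. We endow them with the usual Euclidean forms, so that
the $x_i$ are orthonormal for $B_m$ and $D_m^k$, and the roots of $A_m$ and
$E_m$ have norm $(\alpha,\alpha)=2$. A {\em flat} is the intersection of a
system with a subspace. The following properties are seen by inspection.

(a) An irreducible flat of rank at least $4$ is standard, and the restricted
form is its standard form.

(b) The roots have norms $1$, $2$ or $4$. Those of norm $2$ form an irreducible
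simply laced root system of full rank. Their reflections preserve the set of
roots of norm $1$.

(c) If a flat consists of four roots $\pm\alpha,\pm\beta$, then
$(\alpha,\beta)=0$.

(d) If $\alpha,\beta$ are roots and $\alpha$ has norm $2$, then
$(\alpha,\beta)$ is an integer. It is even if $\beta$ has norm $4$.

A root has norm $2$ if and only if it lies in a flat of type $A_3$: an
irreducible flat of rank three containing $x_i$ or $2x_i$ has more than twelve
roots. Together with (b), this shows that each equivalence of standard systems
is an isometry.

By Theorem~\ref{main}, $R_J$ is finite for each $J\neq I$. A connected proper
subset of $I$ lies in a connected subset with $r$ elements. By
\S~\ref{finiteCA} and (a), we conclude that {\em $R_J$ is standard if $J$ is
connected and $4\leq|J|\leq r$}.

\subsubsection{}\label{form}
\begin{stm}{Lemma}
There is a unique symmetric bilinear form on $V^*$ such that, for each chamber,
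distinct simple roots which are not joined are orthogonal, and the form is
standard on $R_J$ for each connected $J$ with $4\leq|J|\leq r$. This form is
positive semidefinite, with kernel $\RR\delta$.
\end{stm}
\begin{proof}
Fix a chamber $K$. If $i,j$ are equal or joined, take a connected set
$J\ni i,j$ with four elements and define $(\alpha_i,\alpha_j)_K$ by the
standard form of $R_J$. The union of two such sets is connected and has at most
seven elements, so by (a) the value does not depend on $J$. For the remaining
pairs put $(\alpha_i,\alpha_j)_K:=0$. By (a) and (c), this is the unique form
which has the required properties for $K$.

Let us show that adjacent chambers $K$ and $K^s$ give the same form. It
suffices to compare the two forms on the spaces $U_{\{i,j,s\}}$, which are the
same for both chambers. The irreducible components of $R_{\{i,j,s\}}$ are
mutually orthogonal for both forms. Let $R_{J_0}$ be one of them, and extend
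$J_0$ to a set $J_1$ with four elements which is connected in the diagram of
$K$. Put $J_2:=J_1\cup\{s\}$ if this set is connected, and $J_2:=J_1$
otherwise. In both cases~(\ref{eqcross}) shows that $U_{J_2}$ is the same for
$K$ and $K^s$. Since $R_{J_2}$ is irreducible of rank $4$ or $5$, both forms
are standard on it. So they agree on $U_{J_0}$, as required.

By Lemma~\ref{res}~(iii) and \S~\ref{std}, the form has the following property.

$(*)$ {\em Each root, and each pair of non-parallel non-orthogonal roots, lies
in a standard subsystem $R_J$ of rank $r$, for some chamber.}

Take $\alpha\in R$. A generic ray parallel to its wall crosses infinitely many
walls. Since $cl(R)$ is finite, there is a root $\beta$, not parallel to
$\alpha$, such that $\beta+t\delta\in R$ for an unbounded set of values of $t$.
For these values $|(\alpha,\beta+t\delta)|\leq4$ by $(*)$. Hence
$(\alpha,\delta)=0$. Finally, the form is positive definite on $U_J$ for a
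connected $J$ with $r$ elements, and $V^*=U_J\oplus\RR\delta$.
\end{proof}

\subsubsection{The roots of norm two}
Let $R_2$ be the set of roots of norm $2$. For $\alpha\in R_2$ put
$r_\alpha\beta:=\beta-(\alpha,\beta)\alpha$. We claim that $r_\alpha R_2=R_2$.

If $\beta\in R_2$ is not parallel to $\alpha$, then $r_\alpha\beta\in R_2$ by
$(*)$ and (b). In particular, if two elements of $R_2$ have product $-1$, then
their sum lies in $R_2$. Let $\beta\in R_2$ be parallel to $\alpha$. By $(*)$
and (b), $\beta=\gamma+\gamma'$ with $\gamma,\gamma'\in R_2$ and
$(\gamma,\gamma')=-1$. Neither summand is parallel to $\alpha$. Hence
$r_\alpha\beta=r_\alpha\gamma+r_\alpha\gamma'\in R_2$.

It follows that $X:=cl(R_2)$ is a simply laced root system of rank $r$. By (b)
it has an irreducible subsystem of rank $r$. So $X$ is $A_r$, $D_r$ or $E_8$.

We now argue as in~\cite{GS}, Sect.~3. Lift the simple roots of $X$ to $R_2$
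and use the lifts to identify $V^*/\RR\delta$ with a complement of $\RR\delta$.
Then $X\subset R_2$. The Weyl group of $X$ is transitive on $X$, so the fibre
$$F:=\{t\in\RR|\ \alpha+t\delta\in R_2\}$$
is the same for all $\alpha\in X$. Hence $F=-F$, and two roots with product
$-1$ give $F+F\subset F$. Thus $F$ is a discrete subgroup of $\RR$. It is
non-zero, since $R_2$ spans $V^*$ by $(*)$ and (b). After rescaling $\delta$ we
have $R_2=X^{(1)}$.

\subsubsection{The remaining roots}
Let $\beta\in R\setminus R_2$. By $(*)$, $\beta$ lies in a subsystem $R_J$ of
type $B_r$ or $D_r^k$. So $X$ contains $D_r=\{\pm x_i\pm x_j\}$ for some
orthonormal basis $x_1,\ldots,x_r$, and $cl(\beta)$ is $\pm x_i$ or $\pm2x_i$.
In particular, $X\neq A_r$.

If $X=E_8$, then $X$ contains a root $\frac12(\pm x_1\pm\cdots\pm x_8)$. Its
product with $\beta$ is $\pm\frac12$ if $\beta$ has norm $1$, and $\pm1$ if
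$\beta$ has norm $4$. This contradicts $(*)$ and (d). We conclude that
$R=X^{(1)}$ for $X=A_r$ and $X=E_8$.

Let $X=D_r$. Since $r>4$, the set $\{\pm x_i\}$ is determined by $X$. The roots
of $R_J$ vanish at a point $p\in A$. Those of norm $2$ show that
$p_i\pm p_j\in\ZZ$ for $i\neq j$, so $p_i\in\frac12\ZZ$. Hence $\beta$ is
$\pm(x_i-c)$ or $\pm2(x_i-c)$ with $c\in\frac12\ZZ$.

A root of norm $1$ is not parallel to any element of $R_2$. By $(*)$ and (b),
the set of such roots is invariant under the Weyl group of $D_r^{(1)}$. The
orbit of $x_i-c$ is $\{\pm(x_j-c')|\ 1\leq j\leq r,\ c'\in c+\ZZ\}$. So the
roots of norm $1$ are given by a subset $B\subset\{0,\frac12\}$.

Put $S_i:=\{c|\ 2(x_i-c)\in R\}$. Twice a root is not a root, so $S_i$ does not
meet $B+\ZZ$. Therefore $R=R(B,S)$.\qed

\subsection{Equivalences}
We prove (ii). Let $\phi$ be an equivalence between two CAs $R,R'$ of the list.
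Since $R$ is infinite, $\RR\delta$ is the only line modulo which $R$ is finite.
So, after replacing $\phi$ by $-\phi$ if necessary, $\phi(\delta)$ is a
positive multiple of $\delta$. Then $\phi$ respects the chambers. It is an
isometry by the uniqueness in Lemma~\ref{form}, so $\phi(R_2)=R'_2$. Hence $R$
and $R'$ have the same $X$. Since $F=\ZZ$ for both, $\phi(\delta)=\delta$.

If $X=D_r$, then $\phi$ is induced by an isometry $x\mapsto wx+v$ of $A$ which
preserves $D_r^{(1)}$. This means that $w$ is a signed permutation and that
$v_i\pm v_j\in\ZZ$ for $i\neq j$. Conversely, all such substitutions are
equivalences.\qed

\section{Comparison with affine root systems}\label{sKM}

Let $r\geq8$. The real roots of the affine Kac--Moody algebras of rank $r+1$,
other than $A_r^{(1)}$ and $E_8^{(1)}$, are obtained by taking all $S_i$ equal.
In the notation of~\cite{K} they are as follows.
$$\begin{array}{c|cccccc}
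 &D_r^{(1)}&A_{2r-1}^{(2)}&C_r^{(1)}&B_r^{(1)}&A_{2r}^{(2)}&D_{r+1}^{(2)}\\ \hline
B&\emptyset&\emptyset&\emptyset&\{0\}&\{0\}&\{0,\frac12\}\\
S_i&\emptyset&\ZZ&\frac12\ZZ&\emptyset&\frac12+\ZZ&\emptyset
\end{array}$$

By Proposition~\ref{periodic}, $R(B,S)$ has finitely many objects if and only
if all $S_i$ are periodic. Taking $B=\emptyset$, $S_1=q\ZZ$ for $q=1,2,\ldots$
and $S_i=\emptyset$ for $i>1$, we obtain infinitely many inequivalent CAs with
finitely many objects in each rank.

The group of substitutions in Theorem~\ref{class}~(ii) is countable, so the set
of all equivalence classes has the cardinality of the continuum. Only countably
many of them can be restrictions of affine Weyl arrangements. By contrast, each
irreducible finite CA of rank at least four is a restriction of a Weyl
arrangement, see~\cite{CM}.

In ranks $3,\ldots,8$ the sporadic finite CAs and further CAs of rank two can
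occur as subsystems, and Lemma~\ref{form} is not available. The example in
\S~\ref{medians} shows that in small rank the rules of \S~\ref{rules} can
impose additive relations between different fibres. An explicit list in these
ranks remains to be found.

\end{document}
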